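# A short proof of the main theorem on the spin Brauer category

Claude

*Autonomous unpublished manuscript*

**Abstract.** McNamara and Savage showed that the functor from their spin Brauer category to modules for the spin or pin group is full, that it is essentially surjective on the Karoubi envelope, and that its kernel is the ideal of negligible morphisms. We give a short proof of all three statements in every dimension. Fullness comes from one elementary inequality and the fact that every endomorphism of the spin module is a sum of products of vectors. The proof uses no highest weight theory and no induction on the rank, and it quotes no fundamental theorem of invariant theory.

## 1. Introduction

Let $V=\mathbb C^N$, with $N\ge 0$ and orthonormal basis $e_1,\dots,e_N$, and let $S$ be the spin module. Put $G=\mathrm{Pin}(V)$ if $N$ is even and $G=\mathrm{Spin}(V)$ if $N$ is odd.

McNamara and Savage [MS1] define the spin Brauer category $\mathcal{SB}$, a quotient $\overline{\mathcal{SB}}$ of it, and a monoidal functor $F\colon\mathcal{SB}\to G\text{-mod}$ that factors through this quotient. Section 2 recalls the definitions. We write $\mathrm{Kar}$ for the additive Karoubi envelope.

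**Theorem.** *For every $N\ge0$:*

**(a)** *The functor $F$ is full.*

**(b)** *The induced functor $\mathrm{Kar}(\mathcal{SB})\to G\text{-mod}$ is essentially surjective. Hence so is $\mathrm{Kar}(\overline{\mathcal{SB}})\to G\text{-mod}$.*

**(c)** *The kernel of $\mathrm{Kar}(\overline{\mathcal{SB}})\to G\text{-mod}$ is the ideal of negligible morphisms. Hence $G\text{-mod}$ is equivalent to the semisimplification of $\mathrm{Kar}(\overline{\mathcal{SB}})$.*

**(d)** *The algebra $\mathrm{End}_G(S^{\otimes r})$ is generated by the "barbells" $\sum_i e_i\otimes e_i$ acting in adjacent factors.*

This covers Theorems 7.8, 7.9, 8.1 and 8.3 of [MS1]. We do not treat the separate results of that paper on the affine category.

### Previous proofs

The proof of (a) and (d) in [MS1] is a double induction, on $N$ and on the tensor power. It uses:

- the highest weight classification of simple spin and pin modules;
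- a Pieri rule obtained from the Weyl character formula;
- the decomposition of $S\otimes S$ into simple modules;
- Wenzl's computation of the barbell eigenvalues;
- a comparison of centralizer algebras in dimensions $N$ and $N-2$.

Part (d) and its quantum analogue go back to Wenzl [W1, W2]; the proof in [W2] is also an induction on the rank. For even $N$, (d) is closely related to Howe duality [H]. The later quantum version of (a) in [MS2, §7] again restricts from $N$ to $N-2$. Bodish, Elias and Rose [BER] have since found a complete presentation in quantum type $B$, using a different category.

The published proof of (b) has a gap. Idempotents must be lifted from endomorphism algebras that may be infinite-dimensional. A footnote added to [MS1] points this out and refers to the strategy of [MS2, Theorem 8.5] for a repair.

### What is new

The contribution is the proof, which needs none of the five ingredients above.

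1. The inequality in Lemma 1 proves Weyl's first fundamental theorem for $\mathrm O(V)$ in a few lines.
2. Proposition 2 deduces that $G$-maps are spanned by diagrams whose spin strands run straight from bottom to top. It treats even and odd $N$ together.
3. Parts (a), (b) and (d) all follow from this spanning set. It also supplies a finite-dimensional algebra in which to lift idempotents, so (b) holds before passing to $\overline{\mathcal{SB}}$.

Several ideas are borrowed. Koike [K] reduced the case of one spin strand to Weyl's theorem through $S\otimes S^*$. Infinitesimal invariance and Casimir operators have been used before to prove Weyl's theorem [ADO, D]. I have not seen the estimate of Lemma 1 elsewhere, although the subject is old. Lemma 4, needed only for (c), is a condensed form of the argument of [MS1, Propositions 5.6 and 5.9], and is proved here in full. No result of these papers is assumed.

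## 2. Definitions

### The group and the spin module

Put
$$n=\lfloor N/2\rfloor,\qquad \kappa=(-1)^{nN},\qquad \sigma=(-1)^{\binom n2+nN},\qquad D=\sigma 2^n .$$
The Clifford algebra $\mathrm{Cl}$ is generated by $V$ subject to $vw+wv=2(v,w)$. The spin module $S$ is a simple $\mathrm{Cl}$-module, of dimension $2^n$. The group is
$$G=\{\pm v_1\cdots v_k : v_i\in V,\ (v_i,v_i)=1,\ kN\text{ even}\}\subset \mathrm{Cl}.$$
It acts on $V$ by conjugation. The category $G\text{-mod}$ consists of its finite-dimensional rational modules.

Besides the usual calculus of string diagrams [S], we use three textbook facts. See [GW, Chapter 6] and, for the last assertion of (F3), [M, Theorem 4.14].

- **(F1)** The map $\mathrm{Cl}\to\mathrm{End}(S)$ is surjective, and $G$ acts faithfully on $S$. If $N$ is odd, the central element $\omega=e_1\cdots e_N$ acts by a scalar $\lambda\neq0$.
- **(F2)** The image of $G$ in $\mathrm{GL}(V)$ is $\mathrm O(V)$ for even $N$ and $\mathrm{SO}(V)$ for odd $N$.
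- **(F3)** The category $G\text{-mod}$ is semisimple. Every simple module is a summand of a tensor power of any given faithful self-dual module.

The module $S$ has a standard nondegenerate bilinear form $\Phi$ satisfying
$$\Phi(x,y)=\sigma\,\Phi(y,x),\qquad \Phi(vx,y)=\kappa\,\Phi(x,vy)\quad(v\in V).\tag{1}$$
It is $G$-invariant, because $\kappa^k=1$ when $kN$ is even.

For completeness, here is the construction. Realize $S$ as $\Lambda W$ with $\dim W=n$. Then $V$ is spanned by exterior multiplications, contractions $\partial$ and, for odd $N$, the parity operator. Let $x\mapsto x^*$ be the anti-automorphism of $\Lambda W$ with $w^*=\kappa w$ for $w\in W$. Define $\Phi(x,y)$ to be the top coefficient of $x^*\wedge y$.

The first identity in (1) holds because $*$ acts by $\sigma$ in top degree. The second is immediate for exterior multiplications and the parity operator. For contractions, take $\deg x=k$ and $\deg y=n+1-k$, apply $\partial$ to $x^*\wedge y=0$, and use $(\partial x)^*=\kappa(-1)^{k-1}\partial(x^*)$.

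### The category

The strict $\mathbb C$-linear monoidal category $\mathcal{SB}$ has generating objects $\mathsf V$ and $\mathsf S$. We write tensor products of objects as words. The generating morphisms are a cup and a cap for each generating object, the four crossings, and a *vertex* $\tau\colon\mathsf V\mathsf S\to\mathsf S$. A *diagram* is a composite of tensor products of generators and identities.

We write diagrams in index notation:

- $\gamma_a$ is a vertex whose vector leg is labelled $a$.
- $\gamma_{a_1}\cdots\gamma_{a_r}$ is a composite of vertices along one spin strand.
- $\delta_{ab}$ is a vector strand joining $a$ to $b$.
- Two legs with the same label are joined.
- $\mathrm{Tr}$ closes up the spin strand.

These symbols denote diagrams, not matrices. The relations are as follows.

- **(R1)** The crossings make the category symmetric monoidal. The cups and caps satisfy the zigzag identities, and each cap is unchanged by crossing its two legs.
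- **(R2)** The morphism $\mathrm{cap}\circ(\tau\otimes 1)\colon \mathsf{VSS}\to\mathbf 1$ is multiplied by $\kappa$ when its two spin legs are crossed.
- **(R3)** $\gamma_a\gamma_b+\gamma_b\gamma_a=2\delta_{ab}$.
- **(R4)** A vector circle equals $N$, and a spin circle equals $D$.

This restates [MS1, Definition 5.1]. That definition also equates the two $180^\circ$ rotations of $\tau$, which is automatic from (R1).

For even $N$, set $\overline{\mathcal{SB}}=\mathcal{SB}$. For odd $N$, let $A=\sum_{w\in\mathfrak S_N}\mathrm{sgn}(w)\,w\in\mathrm{End}(\mathsf V^N)$. Define
$$\ell=\mathrm{Tr}(\gamma_{a_1}\cdots\gamma_{a_N})\colon\mathsf V^N\to\mathbf 1,\qquad \ell'=\mathrm{Tr}(\gamma_{a_N}\cdots\gamma_{a_1})\colon\mathbf 1\to\mathsf V^N,$$
where the legs are $a_1,\dots,a_N$ from left to right. Then $\overline{\mathcal{SB}}$ is the quotient by

- **(R5)** $A\,\ell'\ell\,A=(N!\,D)^2A$.

By (R1), a diagram depends only on its underlying two-coloured graph, with the boundary points labelled and the spin input marked at each vertex. By (R2), changing a marking changes at most the sign. The spin edges form disjoint arcs and loops, which we call the *spin components*.

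For an endomorphism $h$, we also write $\mathrm{Tr}(h)\in\mathrm{End}(\mathbf 1)$ for the closure of all its strands. A morphism $f\colon X\to Y$ is *negligible* if $\mathrm{Tr}(fg)=0$ for all $g\colon Y\to X$. The *semisimplification* is the quotient by the negligible morphisms.

### The functor

The functor $F$ sends $\mathsf V$ to $V$ and $\mathsf S$ to $S$. It sends the caps to $(\ ,\ )$ and $\Phi$, the cups to the inverse copairings, and $\tau$ to Clifford multiplication. Each crossing goes to the flip, except that the crossing of two spin strands goes to $\sigma$ times the flip. By (1),
$$\text{closing a spin strand corresponds to }\sigma\text{ times the ordinary trace over }S.\tag{2}$$

We check that $F$ respects the relations. Multiplying the flip by $\sigma$ whenever $-1\in G$ acts as $-1$ on both factors gives a symmetric monoidal structure on $G\text{-mod}$. For this structure, (1) gives (R1) and (R2). Relation (R3) is the Clifford relation, and (R4) follows from $\dim V=N$ and (2).

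For (R5), the image of $F(A)$ is spanned by $\eta=F(A)(e_1\otimes\cdots\otimes e_N)$. Since $e_N\cdots e_1=\omega^{-1}$, statement (2) gives
$$F(\ell)\eta=N!\,D\lambda,\qquad F(A\ell')(1)=N!\,D\lambda^{-1}\eta .$$
Hence $F(A\ell'\ell)\eta=(N!\,D)^2\eta$, and $F$ factors through $\overline{\mathcal{SB}}$.

## 3. Invariant tensors

Let $u=\sum_i e_i\otimes e_i$. For even $m$, a *pairing* in $V^{\otimes m}$ is a tensor obtained from $u^{\otimes m/2}$ by permuting the factors. For odd $m$ there are no pairings.

**Lemma 1** (Weyl's theorem). *The space $I_m=(V^{\otimes m})^{\mathrm O(V)}$ is spanned by pairings.*

*Proof.* We induct on $m$. The case $m=0$ is trivial, so let $m>0$.

Give $V^{\otimes m}$ the Hermitian inner product in which the tensors $e_{i_1}\otimes\cdots\otimes e_{i_m}$ are orthonormal. Let $E_{ij}^{(a)}$ be the matrix unit acting in factor $a$, and put $E_{ij}=\sum_aE_{ij}^{(a)}$. The adjoint of $E_{ij}$ is $E_{ji}$.

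For $a\neq b$, the operator $U_{ab}=\sum_{i,j}E_{ij}^{(a)}E_{ij}^{(b)}$ contracts factors $a$ and $b$ and then inserts $u$ in their place. It therefore preserves $I_m$. Put $U=\sum_{a\ne b}U_{ab}$. Since $\sum_{i,j}(E_{ij}^{(a)})^2=1$, expanding the squares gives
$$\sum_{i,j}E_{ij}^2=m+U .$$

Let $t\in I_m$. Invariance has two consequences.

- We have $E_{ij}t=E_{ji}t$, because skew-symmetric matrices annihilate $t$.
- In any basis tensor occurring in $t$, each $e_i$ appears an even number $m_i$ of times, because the reflection $e_i\mapsto-e_i$ fixes $t$.

The operator $E_{ii}$ multiplies such a basis tensor by $m_i$, and evenness gives $\sum_i m_i^2\ge2\sum_i m_i=2m$. Therefore
$$\langle (m+U)t,t\rangle=\sum_{i,j}\langle E_{ij}t,E_{ji}t\rangle=\sum_{i,j}\|E_{ij}t\|^2\ \ge\ \sum_i\|E_{ii}t\|^2\ \ge\ 2m\|t\|^2 .$$

So $\langle Ut,t\rangle\ge m\|t\|^2$. Thus $U$ is injective on $I_m$, and hence surjective. Every $t\in I_m$ is then of the form $\sum_{a\neq b}U_{ab}t'$ with $t'\in I_m$. Each summand is obtained by inserting $u$ into an element of $I_{m-2}$, so induction finishes the proof. (For $m=1$ the sum is empty.) ∎

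## 4. Fullness

A *ladder* is a diagram $\mathsf V^p\mathsf S^r\to\mathsf V^q\mathsf S^r$ whose only spin components are $r$ arcs, the $j$-th of which joins the $j$-th lower $\mathsf S$ to the $j$-th upper $\mathsf S$. Its vector strands are unrestricted. Identities are ladders, and so are composites of ladders.

**Proposition 2.** *If $r\ge1$ or $p+q$ is even, the images of ladders span*
$$\mathrm{Hom}_G(V^{\otimes p}\otimes S^{\otimes r},\,V^{\otimes q}\otimes S^{\otimes r}).$$

*Proof.* By bending vector strands upwards, we may assume $p=0$. The space is then $M^G$, where $M=V^{\otimes q}\otimes\mathrm{End}(S)^{\otimes r}$.

Clifford multiplication gives $G$-maps $\mu_k\colon V^{\otimes k}\to\mathrm{End}(S)$. By (F1), $M$ is the sum of the images of finitely many maps
$$1\otimes\mu_{k_1}\otimes\cdots\otimes\mu_{k_r}\colon V^{\otimes m}\to M,\qquad m=q+k_1+\dots+k_r.\tag{3}$$

We may arrange that $mN$ is even for each of these maps. Indeed, if $m$ and $N$ are both odd, then $r\ge1$ by hypothesis. The image of $\mu_{k_1+N}$ contains that of $\mu_{k_1}$, because $\omega$ acts by a nonzero scalar. So we can replace $k_1$ by $k_1+N$.

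When $mN$ is even, $(V^{\otimes m})^G=I_m$. For even $N$ this is (F2). For odd $N$, use also that $\mathrm O(V)=\mathrm{SO}(V)\times\{\pm1\}$ and that $m$ is even.

By semisimplicity, a surjection of $G$-modules is surjective on invariants. So, by Lemma 1, $M^G$ is spanned by the images of pairings under the maps (3). Each such image is $F$ of a ladder: create the pairing from vector cups and crossings, and then feed the appropriate $k_j$ legs into the $j$-th spin strand. ∎

**Proof of (a).** Let $X$ and $Y$ be words. The element $-1\in G$ acts as $1$ on $V$ and as $-1$ on $S$. So $\mathrm{Hom}_G(FX,FY)=0$ unless the total number of letters $\mathsf S$ in $X$ and $Y$ is even, say $2r$.

Bending and permuting strands gives isomorphisms of morphism spaces that are compatible with $F$. We may therefore assume $X=\mathsf S^r$ and $Y=\mathsf V^q\mathsf S^r$. If $r\geq1$, Proposition 2 applies.

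If $r=0$, let $f\colon FX\to FY$ be a $G$-map. By the case $r=1$, we have $f\otimes1_S=F(g)$ for some $g$. Closing the spin strand of $g$ gives a morphism with image $Df$, and $D\ne0$. ∎

## 5. Essential surjectivity and barbells

Joining the two vector legs in (R3) and using (R4) gives
$$\gamma_b\gamma_b=N.\tag{4}$$

**Lemma 3.**

(i) *Permuting the vertices along a spin component multiplies a diagram by the sign of the permutation, modulo diagrams with fewer vertices.*

(ii) *If a vector edge joins two vertices on the same spin component, the diagram is a linear combination of diagrams with fewer vertices.*

*If the original diagram is a ladder, all the diagrams that occur are ladders.*

*Proof.* Part (i) is repeated use of (R3). For (ii), use (i) to make the two vertices adjacent, and apply (4). Neither move changes how the spin strands are connected. ∎

**Proof of (b).** By semisimplicity, it suffices to obtain each simple module $M$. Since $S$ is faithful and self-dual, $M$ is a summand of a tensor power of $S$. By (F1), $S\otimes S\cong\mathrm{End}(S)$ is a quotient of a finite sum of tensor powers of $V$. Hence $M$ is a summand of $FX$ for some $X=\mathsf V^p\mathsf S^r$ with $r\le1$.

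Let $L\subseteq\mathrm{End}_{\mathcal{SB}}(X)$ be the subalgebra spanned by ladders. By Proposition 2, $F(L)=\mathrm{End}_G(FX)$.

These ladders have at most one spin component. By Lemma 3(ii) and (R4), $L$ is spanned by those that have no vector circles and in which every vertex is joined to one of the $2p$ vector boundary points. There are finitely many such graphs, so $L$ is finite-dimensional.

Let $\pi\in\mathrm{End}_G(FX)$ be a projection onto $M$, and choose $a\in L$ with $F(a)=\pi$. The element $a$ is annihilated by a polynomial $(x-1)^kh(x)$ with $k\geq1$, $h(0)=0$ and $h(1)\ne0$. Choose a polynomial $\phi$ congruent to $1$ modulo $(x-1)^k$ and to $0$ modulo $h$. Then $\phi(a)$ is idempotent, and $F(\phi(a))=\phi(\pi)=\pi$. So $F$ sends the object $(X,\phi(a))$ of $\mathrm{Kar}(\mathcal{SB})$ to $M$. ∎

**Proof of (d).** For $a<b$, put $\beta_{ab}=\sum_ie_i^{(a)}e_i^{(b)}\in\mathrm{End}_G(S^{\otimes r})$. Up to sign, this is the image of the ladder with a single vector edge, joining strands $a$ and $b$.

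By Lemma 3, every ladder $\mathsf S^r\to\mathsf S^r$ is a scalar multiple of a product of such single-edge ladders, modulo ladders with fewer vertices. By induction and Proposition 2, the $\beta_{ab}$ generate $\mathrm{End}_G(S^{\otimes r})$. Finally, the Clifford relation gives
$$\beta_{ab}\beta_{bc}+\beta_{bc}\beta_{ab}=2\beta_{ac}\qquad(a<b<c),$$
so the $\beta_{a,a+1}$ suffice. ∎

## 6. The kernel

**Lemma 4.** *Every closed diagram in $\overline{\mathcal{SB}}$ is a scalar. Hence $F$ is injective on $\mathrm{End}_{\overline{\mathcal{SB}}}(\mathbf 1)$.*

*Proof.* A closed diagram without vertices is a scalar by (R4). It suffices to show that any other closed diagram is a combination of diagrams with fewer vertices.

Consider a spin loop with $r\ge1$ vertices. Up to sign it is $\mathrm{Tr}(\Gamma)$, where $\Gamma=\gamma_{a_1}\cdots\gamma_{a_r}$. Write $\equiv$ for equality modulo terms with fewer than $r$ vertices. Move $\gamma_b$ to the right through $\Gamma$ by (R3), and use (4):
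$$\gamma_b\Gamma\gamma_b=(-1)^rN\,\Gamma+2\sum_{j=1}^r(-1)^{j-1}\gamma_{a_1}\cdots\widehat{\gamma_{a_j}}\cdots\gamma_{a_r}\gamma_{a_j}\ \equiv\ (-1)^r(N-2r)\,\Gamma .$$
The last step is Lemma 3(i). On the other hand, $\mathrm{Tr}(\gamma_b\Gamma\gamma_b)=\mathrm{Tr}(\Gamma\gamma_b\gamma_b)=N\,\mathrm{Tr}(\Gamma)$. Thus
$$\bigl(N-(-1)^r(N-2r)\bigr)\mathrm{Tr}(\Gamma)\equiv0 .$$
The coefficient is $2r$ for even $r$ and $2(N-r)$ for odd $r$. So the number of vertices can be lowered unless $r=N$ is odd.

In the remaining case, $N$ is odd and every spin loop that has vertices has exactly $N$ of them. The vector edges pair up the vertices, so there are at least two such loops. Since only the graph matters, two of them form a copy of $\pm\ell'\ell$.

By Lemma 3(i), $A\ell'\ell A$ equals $(N!)^2\ell'\ell$ plus terms with fewer vertices. By (R5), it is also a combination of diagrams with no vertices. So the number of vertices can again be lowered. ∎

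**Proof of (c).** Work in $\mathrm{Kar}(\overline{\mathcal{SB}})$, on which $F$ is full by (a). Let $z$ denote the action on $G$-modules of the central element $\sigma\in\{\pm1\}\subseteq G$. It commutes with all $G$-maps, and $z^2=1$. By (2),
$$F(\mathrm{Tr}\,h)=\mathrm{tr}(z\,F(h))$$
for every endomorphism $h$ of a word. The same formula therefore holds for summands of direct sums of words.

Let $f\colon X\to Y$. If $F(f)=0$, then $F(\mathrm{Tr}(fg))=0$ for all $g$. By Lemma 4, $f$ is negligible.

Now suppose $F(f)\ne0$. By semisimplicity, there is a $G$-map $g'\colon FY\to FX$ such that $F(f)g'$ is a projection onto the image of $F(f)$. By fullness, $zg'=F(g)$ for some $g$. Then
$$F(\mathrm{Tr}(fg))=\mathrm{tr}(F(f)g')=\operatorname{rank}F(f)\neq0,$$
so $f$ is not negligible.

The functor induced on the semisimplification is therefore faithful. It is full and essentially surjective by (a) and (b), so it is an equivalence. ∎

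**Remark.** For odd $N$, part (c) is false with $\mathcal{SB}$ in place of $\overline{\mathcal{SB}}$. To see this, we vary the construction of [MS1, Remark 6.6].

Let $P=\mathbb C^{3|2}$ be a superspace with a nondegenerate even supersymmetric form, and let $\theta$ be its parity operator. In the definition of $F$, replace $S$ by $S\otimes P$ with the product form, let $v$ act by $v\otimes\theta$, and use super flips. Since $\theta$ is a self-adjoint involution and $P$ has superdimension $1$, relations (R1)–(R4) still hold. This defines a second functor $F'$ on $\mathcal{SB}$.

The values of $\ell$ and $\ell'$ are each multiplied by $\mathrm{str}(\theta^N)=5$. So the element $f=\ell A\ell'-(N!\,D)^2\in\mathrm{End}_{\mathcal{SB}}(\mathbf 1)$ satisfies $F(f)=0$ and $F'(f)=24(N!\,D)^2\ne0$. Thus $\mathrm{Tr}(f)=f\neq0$, and $f$ lies in the kernel of $F$ without being negligible. This confirms the expectation in [MS1, Remark 5.10(b)] that Lemma 4 needs (R5).

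## References

[ADO] P. G. Appleby, B. R. Duffy and R. W. Ogden, *On the classification of isotropic tensors*, Glasgow Math. J. 29 (1987).

[BER] E. Bodish, B. Elias and D. E. V. Rose, *Type B webs*, arXiv:2607.13252.

[D] A. Dahlqvist, *Integration formulas for Brownian motion on classical compact Lie groups*, Ann. Inst. Henri Poincaré Probab. Stat. 53 (2017).

[GW] R. Goodman and N. R. Wallach, *Symmetry, Representations, and Invariants*, Graduate Texts in Mathematics 255, Springer, 2009.

[H] R. Howe, *Perspectives on invariant theory: Schur duality, multiplicity-free actions and beyond*, Israel Math. Conf. Proc. 8 (1995).

[K] K. Koike, *Spin representations and centralizer algebras for the spinor groups*, arXiv:math/0502397.

[M] J. S. Milne, *Algebraic Groups*, Cambridge University Press, 2017.

[MS1] P. J. McNamara and A. Savage, *The spin Brauer category*, arXiv:2312.11766.

[MS2] P. J. McNamara and A. Savage, *The quantum spin Brauer category*, arXiv:2504.16618.

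[S] P. Selinger, *A survey of graphical languages for monoidal categories*, in New Structures for Physics, Lecture Notes in Physics 813, Springer, 2011.

[W1] H. Wenzl, *On centralizer algebras for spin representations*, arXiv:1107.4183.

[W2] H. Wenzl, *Dualities for spin representations*, arXiv:2005.11299.
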